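\documentclass[11pt]{amsart}
\usepackage{mathrsfs, amsmath, amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\diag}{diag}

\title[The free Jacobi process through two-by-two matrices]{The spectral distribution of the free Jacobi process through two-by-two matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Demni, Hamdi and Hmidi: the free Jacobi process with parameters $\lambda = 1, \theta = 1/2$, started at the unit of the compressed space, has at time $t$ the distribution of $(2+Y_{2t}+Y_{2t}^{\star})/4$, where $Y$ is a free unitary Brownian motion. We first realize the unitary and the projection defining the process as explicit $2 \times 2$ matrices, whose freeness is read off the definition. In this realization the theorem is an equality of operators, checked by a matrix multiplication. No differential equation, enumeration of words or free cumulant is needed. We then deduce the moments, their generating function and the density. Finally, we apply the same model to projections of trace $1/k$, to arbitrary starting points and to joint distributions at several times.
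\end{abstract}

\maketitle

\section{Background and motivation}
The free Jacobi process was introduced in \cite{Demni} as the large-size limit of the radial part of a corner of the Brownian motion on the unitary group. To define it, let $(\mathscr{A}, \tau)$ be a von Neumann algebra with unit ${\bf 1}$ and a faithful normal tracial state. Throughout, `free' means $\star$-free and `centered' means of trace zero. A free unitary Brownian motion (\cite{Biane}) is a family $Y = (Y_t)_{t \geq 0}$ of unitaries such that $Y_0 = {\bf 1}$ and, for $s \leq t$, the increment $Y_tY_s^{\star}$ is free from $\{Y_r, r \leq s\}$ and has distribution $\nu_{t-s}$. Here $\nu_t$ is the probability measure on the unit circle, invariant under complex conjugation, with moments
\begin{equation}\label{Lag}
\int w^{\pm k}\, \nu_t(dw) = \frac{e^{-kt/2}}{k}L_{k-1}^1(kt), \quad k \geq 1,
\end{equation}
where the $L_{n}^1$ are the Laguerre polynomials of index $1$. Given projections $P, Q$ with $\tau(P) = \lambda\theta$, $\tau(Q) = \theta$ and $\{P,Q\}$ free from $Y$, the free Jacobi process is $PY_tQY_t^{\star}P$, regarded in the compressed space $(P\mathscr{A}P, \tau/\tau(P))$. For $\lambda = 1, \theta = 1/2$, the process started at the unit $P$ of this space is
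\begin{equation*}
J_t := PY_tPY_t^{\star}P, \quad \tau(P) = \frac{1}{2}.
\end{equation*}
The main result of Demni, Hamdi and Hmidi \cite{DHH} is that the spectral distribution $\mu_t$ of $J_t$ in $(P\mathscr{A}P, 2\tau)$ is that of
\begin{equation*}
X_t := \frac{1}{4}\left[2{\bf 1} + Y_{2t} + Y_{2t}^{\star}\right]
\end{equation*}
in $(\mathscr{A}, \tau)$.

Several proofs are known. The first one in \cite{DHH} turns a differential system from \cite{BenL} into a nonlinear partial differential equation for the moment generating function, and solves it. Izumi and Ueda \cite{IU} used this equation to treat every starting point, and its characteristic curves are analyzed in \cite{DH3}. The second proof in \cite{DHH} enumerates words in two symmetries to obtain, with $a := 2P - {\bf 1}$,
\begin{equation}\label{Bin}
2\tau(J_t^n) = \frac{1}{2^{2n}}\binom{2n}{n} + \frac{1}{2^{2n-1}}\sum_{k=1}^n \binom{2n}{n-k}\tau\left((aY_taY_t^{\star})^k\right),
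\end{equation}
and then shows by a differential system that $aY_taY_t^{\star}$ has distribution $\nu_{2t}$. The two shortest arguments we know of are found in a paper of Demni and Hamdi \cite{DH2}. One keeps \eqref{Bin}, which is recast in \cite{DH1} as a moment identity for two arbitrary projections, and replaces the differential system by the freeness of $aY_ta$ and $Y_t^{\star}$, quoted from Haagerup and Larsen (\cite{HL}, Lemma 3.8), and by the semigroup property $\nu_t \boxtimes \nu_t = \nu_{2t}$. Auer, Demni and Gilliers recently followed this route for a non-compact analogue (\cite{ADG}, Proposition 5.7). The other combines the semigroup property with Proposition 1 in \cite{DH2}, according to which $PY_tP$ has the $\star$-distribution of the average of two free copies of $Y_t$. That proposition rests on the compression theorem of Nica and Speicher \cite{NS1}, hence on free cumulants.

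The proof given here needs neither a moment identity such as \eqref{Bin} nor the compression theorem. Its only general tool is the first fact of free probability: the joint distribution of free families is determined by their individual distributions (\cite{NS}, Lecture 5). We may therefore compute $\mu_t$ from any free pair with the right marginals, and we choose
\begin{equation*}
\begin{pmatrix} Y_{2t}Y_t^{\star} & 0 \\ 0 & Y_t^{\star}\end{pmatrix} \ \textrm{in place of } Y_t, \qquad \frac{1}{2}\begin{pmatrix} {\bf 1} & {\bf 1} \\ {\bf 1} & {\bf 1}\end{pmatrix} \ \textrm{in place of } P.
\end{equation*}
With this choice the compressed space is $(\mathscr{A}, \tau)$ itself, and the free Jacobi operator is equal to $X_t$. The one thing to verify is that the two matrices are free, and this takes a few lines.

Matrices with free entries are a classical device, going back to Voiculescu's work on compressions of free group factors (see \cite{VDN}). Our freeness lemma is a converse to the statement quoted above from \cite{HL}. It mirrors the group isomorphism $G * \mathbb{Z}_2 \simeq (G*G) \rtimes \mathbb{Z}_2$, and we regard it as folklore. The interpretation of $X_t$ as the radial part of an average of two free unitaries appears in \cite{DH2}. What we add is the observation that the above pair of matrices proves the whole theorem.

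The lemma is proved in Section 2. The theorem follows in Section 3, together with the explicit formulas of \cite{DHH} for $\mu_t$. Section 4 contains three extensions, none of which is needed for the theorem.

\section{A two-by-two matrix model}
Endow $M_2(\mathscr{A})$ with the tracial state $\tau_2(x) := [\tau(x_{11}) + \tau(x_{22})]/2$, let $I$ be its unit and set
\begin{equation*}
\sigma := \begin{pmatrix} 0 & {\bf 1} \\ {\bf 1} & 0\end{pmatrix}, \qquad E := \frac{I + \sigma}{2} = \frac{1}{2}\begin{pmatrix} {\bf 1} & {\bf 1} \\ {\bf 1} & {\bf 1}\end{pmatrix}.
\end{equation*}
Then $E$ is a projection of trace $1/2$.

\begin{lem}\label{Free}
Let $U, V \in \mathscr{A}$ be free unitaries with the same distribution $\nu$. Then the unitary $D := \diag(U,V)$ has distribution $\nu$ and is free from $E$.
\end{lem}

{\it Proof}: For any Laurent polynomial $f$ we have $f(D) = \diag(f(U), f(V))$, whence
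\begin{equation*}
\tau_2(f(D)) = \tau(f(U)) = \tau(f(V)).
\end{equation*}
Thus $D$ has distribution $\nu$, and $f(U), f(V)$ are centered whenever $f(D)$ is. The centered elements of the unital algebra generated by $E$ are the multiples of $\sigma$. So let $f_1(D), \dots, f_n(D)$ be centered, $n \geq 1$, and put
\begin{equation*}
x := f_1(D)\,\sigma f_2(D)\,\sigma \cdots \sigma f_n(D).
\end{equation*}
We have to show that $x, \sigma x, x\sigma, \sigma x\sigma$ are centered. Since $\sigma$ exchanges the two coordinates, every nonzero entry of these matrices is one of the alternating products
\begin{equation*}
f_1(U)f_2(V)f_3(U)\cdots, \qquad f_1(V)f_2(U)f_3(V)\cdots.
\end{equation*}
Both are centered because $U$ and $V$ are free. $\hfill \blacksquare$

\section{The parameter values $\lambda = 1, \theta = 1/2$}
We can now prove the description of $\mu_t$ found in \cite{DHH}.

\begin{teo}\label{Main}
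Let $P$ be a projection of trace $1/2$ which is free from $Y$. For every $t \geq 0$, the distribution of $J_t = PY_tPY_t^{\star}P$ in $(P\mathscr{A}P, 2\tau)$ is that of $X_t = [2{\bf 1} + Y_{2t} + Y_{2t}^{\star}]/4$ in $(\mathscr{A}, \tau)$.
\end{teo}

{\it Proof}: By the definition of $Y$ and the symmetry of $\nu_t$, the unitaries
\begin{equation*}
U := Y_{2t}Y_t^{\star}, \qquad V := Y_t^{\star}
\end{equation*}
are free and have distribution $\nu_t$. By Lemma \ref{Free}, the pairs $(D,E)$ and $(Y_t, P)$ are both free and have the same marginals, so they have the same joint $\star$-distribution. For $x \in \mathscr{A}$, write $xE$ for the matrix whose four entries equal $x/2$. Since $UV^{\star} = Y_{2t}$, matrix multiplication gives
\begin{equation*}
EDE = \frac{U+V}{2}\,E, \qquad EDED^{\star}E = \frac{(U+V)(U+V)^{\star}}{4}\,E = X_tE.
\end{equation*}
Hence $2\tau(J_t^n) = 2\tau_2(X_t^nE) = \tau(X_t^n)$ for all $n \geq 1$. $\hfill \blacksquare$

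\medskip

The explicit formulas from which the theorem was deduced in \cite{DHH} are now consequences of it.

\begin{cor}
The moments $m_n(t)$ of $\mu_t$ are
\begin{equation*}
m_n(t) = \frac{1}{2^{2n}}\binom{2n}{n} + \frac{1}{2^{2n-1}}\sum_{k=1}^n \binom{2n}{n-k}\frac{e^{-kt}}{k}L_{k-1}^1(2kt).
\end{equation*}
For $|z| < 1$ and $\alpha := z/(1+\sqrt{1-z})^2$, their generating function is
\begin{equation*}
\sum_{n \geq 0}m_n(t)z^n = \frac{1}{\sqrt{1-z}}\left\{1 + 2\sum_{k \geq 1}\frac{e^{-kt}}{k}L_{k-1}^1(2kt)\,\alpha^k\right\}.
\end{equation*}
\end{cor}

{\it Proof}: For $|w| = 1$, the binomial theorem gives
\begin{equation*}
(2+w+\overline{w})^n = w^{-n}(1+w)^{2n} = \sum_{k=-n}^n\binom{2n}{n-k}w^k.
\end{equation*}
Next, $\alpha = (1-\sqrt{1-z})/(1+\sqrt{1-z})$ has modulus less than $1$, since $\sqrt{1-z}$ has positive real part. It satisfies $z = 4\alpha/(1+\alpha)^2$ and $\sqrt{1-z} = (1-\alpha)/(1+\alpha)$, so that
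\begin{equation*}
\frac{1}{1 - z(2+w+\overline{w})/4} = \frac{(1+\alpha)^2}{(1-\alpha w)(1-\alpha\overline{w})} = \frac{1}{\sqrt{1-z}}\sum_{k \in \mathbb{Z}}\alpha^{|k|}w^k,
\end{equation*}
uniformly on $|w|=1$. Integrate both identities against $\nu_{2t}$ and use \eqref{Lag}. $\hfill \blacksquare$

\medskip

For the density we use, as in \cite{DHH}, Biane's description of $\nu_t$ (\cite{Biane1}, Section 4.2). For $t > 0$, this measure has a density $k_t$ with respect to arc length, and its support is $\{e^{i\phi}, |\phi| \leq g(t)\}$, where
\begin{equation*}
g(t) = \frac{1}{2}\sqrt{t(4-t)} + \arccos\left(1-\frac{t}{2}\right) < \pi \ \textrm{ if } t < 4, \qquad g(t) = \pi \ \textrm{ if } t \geq 4.
\end{equation*}

\begin{cor}
For $t > 0$, the measure $\mu_t$ is absolutely continuous with density
\begin{equation*}
\frac{2k_{2t}\big(e^{2i\arccos\sqrt{x}}\big)}{\sqrt{x(1-x)}}, \quad 0 < x < 1.
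\end{equation*}
Its support is $[\cos^2(g(2t)/2), 1]$, which equals $[0,1]$ exactly when $t \geq 2$.
\end{cor}

{\it Proof}: By Theorem \ref{Main} and the symmetry of $\nu_{2t}$, the measure $\mu_t$ is the image of $2k_{2t}(e^{i\phi})d\phi$ on $[0,\pi]$ under the decreasing bijection $\phi \mapsto x = \cos^2(\phi/2)$ onto $[0,1]$. It remains to note that $|dx/d\phi| = \sqrt{x(1-x)}$. $\hfill \blacksquare$

\begin{rem}
In the model, $a = 2P - {\bf 1}$ becomes $\sigma$ and
\begin{equation*}
\sigma D\sigma D^{\star} = \diag(VU^{\star}, UV^{\star}) = \diag(Y_{2t}^{\star}, Y_{2t}).
\end{equation*}
Hence $aY_taY_t^{\star}$ has distribution $\nu_{2t}$, which is Lemma 1 in \cite{DHH}.
\end{rem}

\section{Further developments: ranks, starting points and several times}
In this section we enlarge $\mathscr{A}$ by a free product whenever additional free variables are required.

\subsection{Projections of trace $1/k$}
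Let $U_1, \dots, U_k$, $k \geq 2$, be free copies of $Y_t$. In $M_k(\mathscr{A})$ with its normalized trace, let $D_k := \diag(U_1, \dots, U_k)$ and let $E_k$ be the projection all of whose entries equal ${\bf 1}/k$. The centered elements of the unital algebra generated by $E_k$ have scalar entries and zero diagonal. Therefore the entries of an alternating product, formed as in Lemma \ref{Free}, are linear combinations of the centered elements
\begin{equation*}
f_1(U_{i_1})f_2(U_{i_2}) \cdots f_n(U_{i_n}), \quad i_j \neq i_{j+1}.
\end{equation*}
Thus $D_k$, whose distribution is $\nu_t$, is free from $E_k$. Since
\begin{equation*}
E_kD_kE_k = \frac{U_1 + \dots + U_k}{k}\,E_k,
\end{equation*}
we recover Proposition 1 in \cite{DH2} without cumulants: if $P$ is free from $Y$ and $\tau(P) = 1/k$, then $PY_tP$ has in $(P\mathscr{A}P, k\tau)$ the $\star$-distribution of $(U_1 + \dots + U_k)/k$.

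\subsection{Arbitrary starting points}
The following extension of Theorem \ref{Main} is due to Izumi and Ueda (\cite{IU}, Proposition 3.3), who derived it from the partial differential equation.

\begin{pro}
Let $P, Q$ be projections of trace $1/2$ such that $\{P,Q\}$ is free from $Y$. Let $Z$ be a unitary, free from $Y$ and distributed as $Z^{\star}$, such that $[2{\bf 1} + Z + Z^{\star}]/4$ has the distribution of $PQP$ in $(P\mathscr{A}P, 2\tau)$. Then $PY_tQY_t^{\star}P$ is distributed in $(P\mathscr{A}P, 2\tau)$ as
\begin{equation*}
\frac{1}{4}\left[2{\bf 1} + Y_{2t}Z + (Y_{2t}Z)^{\star}\right].
\end{equation*}
\end{pro}

{\it Proof}: Keep $U, V, D$ as in the proof of Theorem \ref{Main}. For any unitary $W \in \mathscr{A}$, the matrix
\begin{equation*}
E_W := \frac{1}{2}\begin{pmatrix} {\bf 1} & W \\ W^{\star} & {\bf 1}\end{pmatrix}
\end{equation*}
is a projection of trace $1/2$, and
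\begin{equation}\label{EW}
EE_WE = \frac{2{\bf 1} + W + W^{\star}}{4}\,E, \qquad DE_WD^{\star} = E_{UWV^{\star}}.
\end{equation}
The trace of a nonempty word in $P, Q$ is $\tau(P)$, $\tau(Q)$ or some $\tau((PQP)^n)$. So the first identity in \eqref{EW} shows that $(E, E_Z)$ and $(P,Q)$ have the same joint distribution.

We claim that $D$ is free from $\{E, E_Z\}$. Since $(2E_Z - I)\sigma = \diag(Z, Z^{\star})$, the unital algebra generated by $E$ and $E_Z$ is spanned by the matrices $\diag(Z^m, Z^{-m})$ and $\diag(Z^m, Z^{-m})\sigma$, $m \in \mathbb{Z}$. As $\tau(Z^m) = \tau(Z^{-m})$, its centered elements have centered diagonal entries. Consider an alternating product of such elements and of centered $f_1(D), \dots, f_n(D)$, $n \geq 1$. Each of its entries is a sum of terms
\begin{equation*}
c_0f_1(T_1)c_1f_2(T_2) \cdots f_n(T_n)c_n, \quad T_j \in \{U, V\},
\end{equation*}
where the $c_j$ are Laurent polynomials in $Z$, and $c_j$, $0 < j < n$, is centered whenever $T_j$ and $T_{j+1}$ are the same letter. Split each $c_j$ into a scalar and a centered part. The term becomes a linear combination of nonempty products of centered elements in which neighbors come from different members of the free family $U, V, Z$. Its trace vanishes, and the claim follows.

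Consequently $(D, E, E_Z)$ is distributed as $(Y_t, P, Q)$. By \eqref{EW}, the distribution we seek is that of $[2{\bf 1} + W + W^{\star}]/4$ with $W = UZV^{\star}$. Finally, $W$ is unitarily conjugate to $(V^{\star}U)Z$, and $V^{\star}U = V^{\star}Y_{2t}V$ has distribution $\nu_{2t}$ and is free from $Z$. So $W$ is distributed as $Y_{2t}Z$. $\hfill \blacksquare$

\subsection{Joint distributions at several times}
Theorem \ref{Main} concerns one time at once. The model shows that it is in fact an identity between processes.

\begin{pro}
Under the assumptions of Theorem \ref{Main}, for all $n \geq 1$ and $t_1, \dots, t_n \geq 0$,
\begin{equation*}
2\tau(J_{t_1}J_{t_2} \cdots J_{t_n}) = \tau(X_{t_1}X_{t_2} \cdots X_{t_n}).
\end{equation*}
\end{pro}

{\it Proof}: Let $(U_t)_{t \geq 0}, (V_t)_{t \geq 0}$ be free copies of the process $Y$, and put $D_t := \diag(U_t, V_t)$ and $W_t := U_tV_t^{\star}$. The proof of Lemma \ref{Free} applies unchanged when $f$ ranges over noncommutative $\star$-polynomials in the whole process. Hence $(D_t)_{t \geq 0}$ is a copy of $Y$ which is free from $E$, and as before
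\begin{equation*}
ED_tED_t^{\star}E = \frac{2{\bf 1} + W_t + W_t^{\star}}{4}\,E.
\end{equation*}
It remains to show that $(W_t)_{t \geq 0}$ has the joint $\star$-distribution of $(Y_{2t})_{t \geq 0}$. Fix $s \leq t$, let $\mathscr{F}$ be the $\star$-algebra generated by $\{U_r, V_r, r \leq s\}$, and set $u := U_tU_s^{\star}$, $v := V_tV_s^{\star}$. Then $u, v, \mathscr{F}$ are free and
\begin{equation*}
W_tW_s^{\star} = u\tilde{v}, \qquad \tilde{v} := W_sv^{\star}W_s^{\star}.
\end{equation*}
Conjugation by $W_s$ preserves $\tau$ and $\mathscr{F}$, so $\tilde{v}$ has distribution $\nu_{t-s}$ and is free from $\mathscr{F}$. Moreover $u$ is free from the $\star$-algebra generated by $v$ and $\mathscr{F}$, which contains $\tilde{v}$. Thus $u, \tilde{v}, \mathscr{F}$ are free. It follows that $W_tW_s^{\star}$ is free from $\mathscr{F}$, and that it is distributed as $(Y_{2h}Y_h^{\star})Y_h = Y_{2h}$ with $h = t-s$. The two processes start at ${\bf 1}$ and have free increments with the same distributions, so their joint $\star$-distributions agree. $\hfill \blacksquare$

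\begin{thebibliography}{99}
\bibitem{ADG} \emph{M. Auer, N. Demni, N. Gilliers}. Brownian motion on the complex general group and the non-compact Jacobi process. arXiv:2609.16708 (2026).
\bibitem{BenL} \emph{F. Benaych-Georges, T. L\'evy}. A continuous semigroup of notions of independence between the classical and the free one. {\it Ann. Probab.} {\bf 39} (2011), 904--938.
\bibitem{Biane} \emph{P. Biane}. Free Brownian motion, free stochastic calculus and random matrices. {\it Fields Inst. Commun.} {\bf 12}, Amer. Math. Soc. (1997), 1--19.
\bibitem{Biane1} \emph{P. Biane}. Segal--Bargmann transform, functional calculus on matrix spaces and the theory of semi-circular and circular systems. {\it J. Funct. Anal.} {\bf 144} (1997), 232--286.
\bibitem{Demni} \emph{N. Demni}. Free Jacobi process. {\it J. Theoret. Probab.} {\bf 21} (2008), 118--143.
\bibitem{DH1} \emph{N. Demni, T. Hamdi}. Relating moments of self-adjoint polynomials in two orthogonal projections. arXiv:2203.10841 (2022).
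\bibitem{DH2} \emph{N. Demni, T. Hamdi}. Summing free unitary Brownian motions with applications to quantum information. arXiv:2210.00208 (2022).
\bibitem{DH3} \emph{N. Demni, T. Hamdi}. Spectral distribution of the free Jacobi process with equal rank projections. arXiv:2501.07552 (2025).
\bibitem{DHH} \emph{N. Demni, T. Hamdi, T. Hmidi}. Spectral distribution of the free Jacobi process. {\it Indiana Univ. Math. J.} {\bf 61} (2012), 1351--1368. We refer to the version arXiv:1204.6227.
\bibitem{HL} \emph{U. Haagerup, F. Larsen}. Brown's spectral distribution measure for $R$-diagonal elements in finite von Neumann algebras. {\it J. Funct. Anal.} {\bf 176} (2000), 331--367.
\bibitem{IU} \emph{M. Izumi, Y. Ueda}. Remarks on free mutual information and orbital free entropy. {\it Nagoya Math. J.} {\bf 220} (2015), 45--66.
\bibitem{NS1} \emph{A. Nica, R. Speicher}. On the multiplication of free $N$-tuples of noncommutative random variables. {\it Amer. J. Math.} {\bf 118} (1996), 799--837.
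\bibitem{NS} \emph{A. Nica, R. Speicher}. {\it Lectures on the Combinatorics of Free Probability}. London Math. Soc. Lecture Note Ser. {\bf 335}, Cambridge University Press, 2006.
\bibitem{VDN} \emph{D. V. Voiculescu, K. J. Dykema, A. Nica}. {\it Free Random Variables}. CRM Monograph Series {\bf 1}, Amer. Math. Soc., 1992.
\end{thebibliography}

\end{document}
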